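\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\MM}{{\mathcal M}}
\begin{document}
\title[Kernel positions and the Stigler--Luckock order book]{Kernel
positions and the equilibrium of the Stigler--Luckock order book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Stigler--Luckock order book converges to a unique
equilibrium inside its competitive window, as postulated by Luckock and
conjectured by Swart. The proof places the book between two positive
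recurrent models and decomposes the stream of orders at the times when
their books are empty. We also settle Swart's conjectures on
the extreme prices and on the existence of an invariant law. For the
related canyon model we enumerate the elementary kernel factors of a
strongly Bernoulli type truncation game exactly,
and show that the critical return time has a tail asymptotic to
$1/\sqrt{\pi k}$.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Hetyei} Hetyei showed that the kernel positions of a {\em
strongly Bernoulli type truncation game} factor uniquely into {\em
elementary kernel factors}, and he counted them by removing the last
factor. Here we apply this decomposition to Swart's canyon model, and
note that it also describes words whose letters are the
orders sent to a market.

In the {\em Stigler--Luckock model}~\cite{Stigler,Luckock}, buy and sell
orders arrive at independent random prices. An order is matched with the
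best acceptable offer, and it waits in the book if there is none.
Luckock~\cite{Luckock} computed the distribution of the best prices
under the assumption that the book becomes stationary inside a certain
{\em competitive window}. Kelly and Yudovina~\cite{Kelly-Yudovina} proved
that the best prices have deterministic thresholds, and identified these
thresholds and the time averages of the best prices, assuming that the
order prices have densities bounded away from zero and infinity.
Swart~\cite{Swart} determined when the model restricted to a price
interval is positive recurrent, and proved convergence in that case. His
theorem applies neither to the model restricted to the competitive
window, which is critical, nor to the unrestricted model. He conjectured
that the book nevertheless converges in law inside the
window~\cite[\S 1.6]{Swart}. Even the existence of an invariant law on
the window was left open.

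In this paper we prove this conjecture, for all continuous demand and
supply functions and for every initial book. The limit is unique, and the
convergence holds in total variation on each compact part of the window.

The words that leave the book empty are the kernel positions of a
strongly Bernoulli type truncation game. At criticality its elementary
kernel factors have infinite mean length. Our proof compares the book with
positive recurrent models. We describe the game of a positive recurrent model in
Section~\ref{s_game}, which follows the Preliminaries. In
Section~\ref{s_bear} we rewrite the letters in two ways, one favoring low
prices and one favoring high prices. Both new models are positive
recurrent, and they bound the best prices of the original book
as closely as we wish.

The main theorem is in Section~\ref{s_main}. The end of the last
elementary kernel factor in a coarse game tells us how many letters we
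have to look back, and a fine pair of models tells us which of these
letters are matched. In the same section we treat the other two
conjectures of~\cite[\S\S 1.2, 1.6]{Swart}. Each fails in some boundary
cases as stated, and we prove a corrected form. Finally, in
Section~\ref{s_canyon} we count the elementary kernel factors of Swart's
one-sided {\em canyon model}. This proves the critical exponent $1/2$
that he observed numerically and posed as an open
problem~\cite[\S 2.5]{Swart-canyon}.

Several of our tools are due to others. For random letters, Hetyei's
decomposition is the classical decomposition at a recurrent
event~\cite[Vol.~I, Ch.~XIII]{Feller}. Monotone comparisons with modified
order books are used by Kelly and Yudovina~\cite{Kelly-Yudovina}. The
idea of starting a monotone process in the remote past goes back to
Loynes~\cite{Loynes}, and is applied to the canyon model
in~\cite{Swart-canyon}.

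\section{Preliminaries}

\subsection{Strongly Bernoulli type truncation games}

Let $\MM$ be a set of nonempty words that is closed under taking nonempty
initial segments. In the game induced by $\MM$, two players alternately
delete a final segment belonging to $\MM$, and a player who cannot move
loses. A word is a {\em kernel position} if the second player wins from
it. An {\em elementary kernel position} is a nonempty word outside $\MM$
whose proper nonempty initial segments all belong to $\MM$. The following
is~\cite[Theorem 2.9]{Hetyei}.

\begin{theorem}[Hetyei]
\label{T_H}
The kernel positions are exactly the concatenations of elementary kernel
positions, and each has only one such factorization.
\end{theorem}

Repeatedly cutting off the shortest nonempty initial segment outside
$\MM$, we may thus write any word uniquely as a possibly empty kernel
position, followed by a word that is empty or in $\MM$. We call the
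latter the {\em tail}.

\subsection{The Stigler--Luckock model}

A {\em model} on an interval $I=(l,r)$ consists of a nonincreasing {\em
demand function} $\lambda_-$ and a nondecreasing {\em supply function}
$\lambda_+$, both continuous on $[l,r]$ and positive on $I$. These are
the assumptions (A3) and (A5) of~\cite{Swart}. Only the order of the
prices matters, so we may take $I$ to be bounded. The model is {\em
regular} if $\lambda_+(l)>0$ and $\lambda_-(r)>0$, which is (A6)
of~\cite{Swart}.

A {\em book} is a function $X:I\to{\mathbb Z}$. It has $X(x)$ {\em asks}
at $x$ if $X(x)>0$, and $-X(x)$ {\em bids} at $x$ if $X(x)<0$. We require
that every bid lie below every ask, and that for each $x\in I$ there be
only finitely many bids above $x$ and finitely many asks below $x$. Let
$M_-(X)$ be the highest bid, or $l$ if there is no bid. Let $M_+(X)$ be
the lowest ask, or $r$ if there is no ask. We put $|X|=\sum_x|X(x)|$, and
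call $X$ {\em finite} if $|X|<\infty$.

The letters of our alphabet are the {\em buy orders} $(u,-)$ and the {\em
sell orders} $(u,+)$, where $u\in[l,r]$. They act on books by
$$
L_{u,-}X=X-\delta_{\min(u,M_+(X))},\qquad
L_{u,+}X=X+\delta_{\max(u,M_-(X))}.
$$
Here $\delta_x$ is the indicator of $\{x\}$ on $I$, so
$\delta_l=\delta_r=0$. The letters $(l,-)$ and $(r,+)$ do nothing, and we
call them {\em idle}. The letters $(r,-)$ and $(l,+)$ are the {\em market
orders}: they remove the best opposite offer if there is one, and
otherwise do nothing. A letter with $u\in I$ is a {\em limit order}. It
is either {\em matched} with the best opposite offer or {\em posted} in
the book.

Define measures $\mu_\pm$ on $[l,r]$ by $\mu_-([x,r])=\lambda_-(x)$ and
$\mu_+([l,x])=\lambda_+(x)$, and let $|\mu|=\lambda_-(l)+\lambda_+(r)$.
The {\em Stigler--Luckock chain} is $X_k=L_{\omega_k}X_{k-1}$, where the
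letters $\omega_k=(u,\sigma)$ are independent with law
$\mu_\sigma(du)/|\mu|$. The model is {\em positive recurrent} if the
chain started from the empty book returns to it in finite mean time.

The {\em restricted model} on $J=(a,b)\subseteq I$ is given by
restricting $\lambda_\pm$ to $[a,b]$. Up to idle letters, its letters
arise by moving each price to the nearest point of $[a,b]$. Reflecting
the prices and exchanging buyers with sellers also turns a model into a
model. Hence every statement below has a {\em mirror image}.

\subsection{Luckock's equation and Swart's conjectures}

{\em Luckock's equation} asks for continuous functions $f_\pm$ of bounded
variation on $[l,r]$ such that
\begin{equation}
\label{E_L}
f_-\,d\lambda_++\lambda_-\,df_+=0,\qquad
f_+\,d\lambda_-+\lambda_+\,df_-=0,\qquad f_-(r)=f_+(l)=1.
\end{equation}
We use the following facts~\cite[Theorems 1 and 3, Proposition 2]{Swart}.

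\begin{theorem}[Luckock, Swart]
\label{T_S}
For a regular model, (\ref{E_L}) has a unique solution. Every invariant
law $\pi$ of the chain satisfies $\pi(M_-\leq x)=f_-(x)$ and
$\pi(M_+\geq x)=f_+(x)$. The model is positive recurrent if and only if
$f_-(l)>0$ and $f_+(r)>0$.
\end{theorem}

The solution is explicit. Adding the first two equations in (\ref{E_L})
shows that
\begin{equation}
\label{E_W}
W:=\lambda_+f_-+\lambda_-f_+
=\lambda_-(l)+\lambda_+(l)f_-(l)=\lambda_+(r)+\lambda_-(r)f_+(r)
\end{equation}
is constant. The second equation then becomes
$d(f_-/\lambda_-)=(W/\lambda_+)\,d(1/\lambda_-)$, that is,
\begin{equation}
\label{E_f}
\frac{f_-(x)}{\lambda_-(x)}=\frac{f_-(l)}{\lambda_-(l)}
+W\int_l^x\frac{1}{\lambda_+}\,d\Big(\frac1{\lambda_-}\Big).
\end{equation}
Substituting $x=r$ and solving for $f_-(l)$, we see that $f_-(l)$ has the
sign of
\begin{equation}
\label{E_N}
N(l,r):=\frac{1}{\lambda_-(l)\lambda_-(r)}
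-\int_l^r\frac{1}{\lambda_+}\,d\Big(\frac1{\lambda_-}\Big).
\end{equation}
If $f_-(l)\geq 0$ then $W>0$, and (\ref{E_f}) gives
\begin{equation}
\label{E_pos}
f_-(x)>0\quad\Longleftrightarrow\quad
f_-(l)>0\ \mbox{ or }\ \lambda_-(x)<\lambda_-(l).
\end{equation}

Let $V_{\max}=\min(\lambda_-(l),\lambda_+(r))$ and
$V_W=\max_x\min(\lambda_-(x),\lambda_+(x))$, and put
$$
J(V)=\{x\in I\::\:\lambda_-(x)<V,\ \lambda_+(x)<V\}.
$$
Assume $V_W<V_{\max}$. For $V_W<V<V_{\max}$ we have $J(V)=(a,b)$, where
$l<a<b<r$ and $\lambda_-(a)=\lambda_+(b)=V$. By~\cite[Proposition
5]{Swart} there is a number $V_L\in(V_W,V_{\max}]$ such that, for the
restricted model on each such $J(V)$, both $f_-(a)$ and $f_+(b)$ have the
sign of $V_L-V$. The interval $J(V_L)$ is the {\em competitive window}.

\begin{conjecture}[{Swart~\cite[\S\S 1.2, 1.6]{Swart}}]
\label{C_S}
Let $X_0$ be finite.
\begin{itemize}
\item[(a)] If $V_W<V_L<V_{\max}$, then the restriction of $X_k$ to
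  $J(V_L)$ converges in law to an invariant law of the restricted model
  on $J(V_L)$.
\item[(b)] If $V_W<V_{\max}$, then
  $\limsup_{k}\lambda_\pm(M_\pm(X_k))=V_L$ almost surely.
\item[(c)] A regular model with $f_-(l)\geq0$ and $f_+(r)\geq 0$ has an
  invariant law.
\end{itemize}
\end{conjecture}

The arXiv version of~\cite{Swart} prints $\liminf$ in (b). The statement
is offered there as a generalization of the theorem
of~\cite{Kelly-Yudovina} on $\liminf M_-$ and $\limsup M_+$, so we read
it as a $\limsup$.

\section{Playing a truncation game on a stream of orders}
\label{s_game}

For a word $\underline{w}=w_1\cdots w_n$, let
$B(\underline{w})=L_{w_n}\cdots L_{w_1}0$ be the book that it produces
from the empty book.

\begin{definition}
The {\em Luckock game} of a model is induced by the set $\MM$ of all
nonempty words $w_1\cdots w_n$ such that $B(w_1\cdots w_i)\neq0$ for
$1\leq i\leq n$.
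\end{definition}

An elementary kernel position leaves the book empty after its last letter
and after no earlier letter. Thus Theorem~\ref{T_H} yields the following.

\begin{lemma}
\label{L_tail}
A word and its tail produce the same book. In particular,
$\underline{w}$ is a kernel position if and only if $B(\underline{w})=0$.
\end{lemma}

The next lemma is a form of the monotonicity used
in~\cite{Kelly-Yudovina}.

\begin{lemma}
\label{L_mon}
If two books satisfy $X\leq Y$ pointwise, then $M_\pm(X)\geq M_\pm(Y)$,
and $L_wX\leq L_wY$ holds for every letter $w$. If both are finite, then
also $|L_wY-L_wX|\leq|Y-X|$.
\end{lemma}
\begin{proof}
The book $X$ has a bid wherever $Y$ has one, and $Y$ has an ask wherever
$X$ has one. This gives the first statement. By symmetry assume
$w=(u,+)$. Then $X$ increases at $p=\max(u,M_-(X))$ and $Y$ increases at
$p'=\max(u,M_-(Y))\leq p$. If $p'=p$, then $Y-X$ does not change.
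Otherwise $p=M_-(X)>M_-(Y)$, so $p\in I$ and $X(p)<0\leq Y(p)$. Then
$Y-X$ stays nonnegative, loses one unit at $p$, and gains at most one
unit elsewhere.
\end{proof}

From now on the letters $\omega_k$ are indexed by all integers. The
superscript in $Y^{m,Z}_k$ means that the chain starts from the book $Z$
at time $m\leq k$.

\begin{proposition}
\label{P_rec}
Let $Y$ be the chain of a regular positive recurrent model, possibly
slowed down by making each letter idle with a fixed probability less than
one. There is an invariant law $\pi$ such that, for all finite books $Z$
and $Z'$:
\begin{itemize}
\item[(i)] $\sup_{m'\leq m}\PP(Y_0^{m,Z}\neq Y_0^{m',Z'})\to0$ as
  $m\to-\infty$;
\item[(ii)] the law of $Y_0^{m,Z}$ tends to $\pi$ in total variation as
  $m\to-\infty$;
\item[(iii)] $\lim_{n\to\infty}\limsup_{m\to-\infty}
  \PP(Y_j^{m,Z}\neq0\mbox{ for all }-n\leq j\leq0)=0$;
\item[(iv)] almost surely $Y^{0,Z}_k=0$ for infinitely many $k$, and for
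  each measurable set $A$ the visits to $A$ almost surely have frequency
  $\pi(A)$.
\end{itemize}
\end{proposition}
\begin{proof}
First we prove (ii)--(iv) for $Z=0$. The successive elementary kernel
factors of $\omega_1\omega_2\cdots$ are independent and identically
distributed. Let $\tau$ be the length of the first. Idle letters do not
affect the finiteness of $\EE\tau$, and $\PP(\tau=1)>0$ since a market
order is an elementary kernel position. Let $\kappa_n$ be the probability
that $\omega_1\cdots\omega_n$ is a kernel position. Removing the last
factor gives
$$
\kappa_n=\sum_{i=1}^n\kappa_{n-i}\PP(\tau=i),
$$
so $\kappa_n\to1/\EE\tau$ by the renewal
theorem~\cite[Vol.~I, Ch.~XIII]{Feller}. By Lemma~\ref{L_tail}, sorting
the words by the length $i$ of the tail gives
$$
\PP(B(\omega_1\cdots\omega_n)\in A)
=\sum_{i=0}^n\kappa_{n-i}\,\PP(\tau>i,\ B(\omega_1\cdots\omega_i)\in A).
$$
The $i$-th term is at most $\PP(\tau>i)$, which is summable. Hence the
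sum converges uniformly in $A$, and its limit
$$
\pi(A)=\frac{1}{\EE\tau}\sum_{i\geq0}
\PP(\tau>i,\ B(\omega_1\cdots\omega_i)\in A)
$$
is an invariant law. This is (ii). The tail is longer than $n$ with
probability at most $\sum_{i>n}\PP(\tau>i)$, which gives (iii). The law
of large numbers, applied to the factors, gives (iv).

Next we prove (i). Both $Y^{m,Z}$ and $Y^{m,0}$ lie between the chains
started from $\min(Z,0)$ and $\max(Z,0)$. Thus Lemma~\ref{L_mon} gives
$|Y_k^{m,Z}|\leq|Y_k^{m,0}|+|Z|$. Given $\varepsilon>0$, we may therefore
use (ii) for the empty book to find an $R\geq 1$, independent of $m$, $m'$
and $k$, such that each of $|Y_k^{m,Z}|$ and $|Y_k^{m',Z'}|$ exceeds $R$
with probability at most $\varepsilon$. The word consisting of $R$ market
buy orders and then $R$ market sell orders has some probability $p>0$,
and it empties every book of size at most $R$. The nonincreasing
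probabilities $d_k=\PP(Y_k^{m,Z}\neq Y_k^{m',Z'})$ hence satisfy
$$
d_{k+2R}\leq d_k-p(d_k-2\varepsilon)\quad\mbox{for $k\geq m$}.
$$
So $d_{m+2Rj}\leq2\varepsilon+(1-p)^j$, and (i) follows. In particular,
the chains started at the same time from $Z$ and from $0$ almost surely
merge. This extends (ii)--(iv) to every finite $Z$.
\end{proof}

Part (ii) is also contained in~\cite[Theorem 3]{Swart}. Note that idle
letters do not change the invariant laws, so Theorem~\ref{T_S} applies to
$\pi$.

\section{The bear game and the bull game}
\label{s_bear}

In this section and the next we fix a model on $I=(0,1)$. Restricting it
to a smaller interval strengthens the sellers at one end and the buyers
at the other, so it gives no comparison. The following modification
strengthens only the sellers.

\begin{definition}
Let $0\leq a'<b'<1$ and $0\leq\eta\leq\lambda_-(0)-\lambda_-(a')$, where
$\lambda_+(0)+\eta>0$. The {\em bear model} with parameters
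$(a',b',\eta)$ is the regular model on $(0,b')$ with demand
$\lambda_-(\max(x,a'))$ and supply $\lambda_+(x)+\eta$. Its Luckock game
is a {\em bear game}. The mirror image of this construction gives the
{\em bull models} and {\em bull games}.
\end{definition}

We play the bear game on the letters of the original model. Choose
$a''\in[0,a']$ with $\lambda_-(0)-\lambda_-(a'')=\eta$, and substitute
$$
(u,+)\mapsto(\min(u,b'),+),\qquad
(u,-)\mapsto
\begin{cases}
(0,+)&\mbox{if $u<a''$},\\
(0,-)&\mbox{if $a''\leq u\leq a'$},\\
(\min(u,b'),-)&\mbox{if $u>a'$}.
\end{cases}
$$
Apart from idle letters, the new letters have the law of the bear model.
For any book $Z$ on $I$, let $U^{m,Z}$ be the bear chain driven by them,
started at time $m$ from the asks of $Z$ below $b'$. This initial book is
finite. The bull chain $D^{m,Z}$ is defined symmetrically.

\begin{lemma}
\label{L_sand}
For all $k\geq m$ we have
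$M_\pm(U_k^{m,Z})\leq M_\pm(X_k^{m,Z})\leq M_\pm(D_k^{m,Z})$.
\end{lemma}
\begin{proof}
We show by induction that $X_k\leq U_k$ on $(0,b')$, which is clear for
$k=m$. Suppose that $X\leq U$ on $(0,b')$. Extend $U$ to a book
$\widehat U$ on $I$ by letting it equal $\max(X,0)+\delta_{b'}$ on
$[b',1)$. Then $X\leq\widehat U$ and $M_\pm(\widehat U)=M_\pm(U)$. By
Lemma~\ref{L_mon} we get $M_\pm(U)\leq M_\pm(X)$ and
$$
L_{u,\sigma}X\leq L_{u,\sigma}\widehat U=L_{\min(u,b'),\sigma}U
\quad\mbox{on $(0,b')$}.
$$
Replacing a buy order by an idle letter or by a sell order can only
increase the right hand side. This completes the induction and proves the
first inequality. The second is its mirror image.
\end{proof}

Let $g_\pm$ solve Luckock's equation for the bear model. Put
$v=\lambda_-(a')$, $s=\lambda_+(0)+\eta$ and
$\Gamma(x)=\int_{a'}^x(\lambda_++\eta)^{-1}\,d(1/\lambda_-)$. For
$a'\leq x\leq b'$, equations (\ref{E_W}) and (\ref{E_f}) give
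\begin{equation}
\label{E_g}
\begin{aligned}
g_-(0)&=\frac{1/\lambda_-(b')-v\Gamma(b')}{1/v+s\Gamma(b')},&
W&=v+sg_-(0),\\
g_-(x)&=\lambda_-(x)\Big(\frac{g_-(0)}{v}+W\Gamma(x)\Big),&\quad
g_+(x)&=\frac{W-(\lambda_+(x)+\eta)g_-(x)}{\lambda_-(x)}.
\end{aligned}
\end{equation}

\begin{lemma}
\label{L_crit}
Let $0<a'<b'<1$ satisfy $\lambda_+(b')<\lambda_-(a')<\lambda_-(0)$ and
$N(a',b')>0$. Then the bear model is positive recurrent for all
sufficiently small $\eta>0$.
\end{lemma}
\begin{proof}
The numerator of $g_-(0)$ is at least $vN(a',b')>0$. Thus
$W\geq v>\lambda_+(b')+\eta$ for small $\eta$. Since $g_-(b')=1$, we get
$g_+(b')>0$, and Theorem~\ref{T_S} applies.
\end{proof}

\begin{definition}
An interval $J=(a,b)\subseteq I$ is an {\em equilibrium window} if the
restricted model on $J$ is regular and its solution $f_\pm$ of
(\ref{E_L}) has the following properties:
\begin{itemize}
\item[(i)] $f_-$ and $f_+$ are positive on $J$;
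\item[(ii)] $f_-(a)=0$ if $a>0$, and $f_+(b)=0$ if $b<1$.
\end{itemize}
\end{definition}

By (\ref{E_pos}) and its mirror image, the competitive window is an
equilibrium window whenever $V_W<V_L<V_{\max}$. For any equilibrium
window, (\ref{E_L}) shows that $f_-$ is nondecreasing and $f_+$ is
nonincreasing. Thus
$$
\nu_-([a,x])=f_-(x)\quad\mbox{and}\quad\nu_+([x,b])=f_+(x)
$$
define probability measures on $[a,b]$. They have no atom in $(0,1)$.

\begin{proposition}
\label{P_app}
Let $(a,b)$ be an equilibrium window. There is a sequence of positive
recurrent bear models with $b'\to b$, such that the laws of $M_\pm$ under
their invariant laws converge weakly to $\nu_\pm$. The mirror image holds
for bull models.
\end{proposition}
\begin{proof}
We first find positive recurrent bear models with $(a',b',\eta)$
arbitrarily close to $(a,b,0)$. Take $b'<b$ close to $b$. By the mirror
image of (\ref{E_pos}),
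\begin{equation}
\label{E_alt}
f_+(b)>0\quad\mbox{or}\quad\lambda_+(b')<\lambda_+(b).
\end{equation}

Assume $f_-(a)=0$. Then $N(a,b)=0$, and (\ref{E_W}) reads
$\lambda_-(a)=\lambda_+(b)+\lambda_-(b)f_+(b)$. Hence
$\lambda_+(b)\leq\lambda_-(a)$, and (\ref{E_alt}) gives
$\lambda_+(b')<\lambda_-(a)$. Moreover,
$$
N(a,b')=N(a,b')-N(a,b)
=\int_{b'}^b\Big(\frac1{\lambda_+}-\frac1{\lambda_-(a)}\Big)\,
d\Big(\frac1{\lambda_-}\Big)\geq0.
$$
For $a<a'<b'$ we have $\lambda_-(a')<\lambda_-(a)$ by (\ref{E_pos}), so
$N(a',b')>N(a,b')\geq0$. If $a'$ is close enough to $a$, then also
$\lambda_+(b')<\lambda_-(a')$, and Lemma~\ref{L_crit} applies.

Assume now $f_-(a)>0$. Then $a=0$ and $\lambda_+(0)>0$, so we may take
$a'=\eta=0$. The bear model is then the restricted model on $(0,b')$, and
$g_-(0)>0$ by continuity if $b'$ is close to $b$. By the mirror image of
(\ref{E_N}), the sign of $g_+(b')$ is the sign of
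$$
\frac1{\lambda_+(0)\lambda_+(b')}
+\int_0^{b'}\frac1{\lambda_-}\,d\Big(\frac1{\lambda_+}\Big).
$$
Both terms are nonincreasing in $b'$, and at $b'=b$ their sum has the
sign of $f_+(b)\geq0$. By (\ref{E_alt}) the sum is positive for $b'<b$,
so the model is positive recurrent.

Finally let $(a',b',\eta)\to(a,b,0)$. In the first case the numerator of
$g_-(0)$ in (\ref{E_g}) tends to $\lambda_-(a)N(a,b)=0$, so $g_-(0)\to0$
and $W\to\lambda_-(a)$. In the second case (\ref{E_g}) depends
continuously on $b'$. In both cases $g_-(0)\to f_-(a)$, and $W$ tends to
the constant (\ref{E_W}) of $f_\pm$. Therefore $g_\pm(x)\to f_\pm(x)$ for
all $x\in(a,b)$. Together with Theorem~\ref{T_S}, the equations
$f_-(b)=f_+(a)=1$ and property (ii) of an equilibrium window, this gives
the weak convergence.
\end{proof}

\section{Finding the equilibrium}
\label{s_main}

Proposition~\ref{P_app} concerns only the best prices. The kernel
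positions of a bear game allow us to pass to the whole book.

\begin{proposition}
\label{P_forget}
Let $J$ be an equilibrium window, let $y\in J$, and let $Z$ and $Z'$ be
arbitrary books on $I$. The probability that $X_0^{m,Z}$ and
$X_0^{m',Z'}$ have the same asks in $(0,y]$ and the same bids in $[y,1)$
tends to $1$ as $m\to-\infty$, uniformly in $m'\leq m$.
\end{proposition}
\begin{proof}
By symmetry it suffices to consider the asks. Fix $\varepsilon>0$. Using
Proposition~\ref{P_app}, choose a positive recurrent bear chain
$\widetilde U$ with $b'>y$. By Proposition~\ref{P_rec}(iii) there is an
$n\geq1$ such that
\begin{equation}
\label{E_coarse}
\limsup_{m\to-\infty}
\PP(\widetilde U_j^{m,Z}\neq0\mbox{ for all }-n\leq j\leq0)
\leq\varepsilon.
\end{equation}
We keep $\widetilde U$ and $n$ fixed.

Consider next a bear chain $U$ and a bull chain $D$, both positive
recurrent, with invariant laws $\pi_U$ and $\pi_D$. Call a limit order
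$\omega_k=(u,\sigma)$ {\em ambiguous} if
$$
M_{-\sigma}(U^{m,Z}_{k-1})\leq u\leq M_{-\sigma}(D^{m,Z}_{k-1}).
$$
The letter $\omega_k$ is independent of these two books. By
Lemma~\ref{L_sand} and Proposition~\ref{P_rec}(ii), as $m\to-\infty$ the
probability that $\omega_k$ is ambiguous tends to
$$
\frac1{|\mu|}\sum_{\sigma=\pm}\int_{(0,1)}
\big(\pi_U(M_{-\sigma}\leq u)-\pi_D(M_{-\sigma}<u)\big)\,\mu_\sigma(du).
$$
Along the sequences of Proposition~\ref{P_app} the integrand tends to
zero for each $u$, since $\nu_\pm$ have no atom in $(0,1)$. We choose $U$
and $D$ so that the displayed expression is at most $\varepsilon/n$.

By this choice, by (\ref{E_coarse}) and by Proposition~\ref{P_rec}(i),
the following three statements hold together with probability at least
$1-2\varepsilon-o(1)$, uniformly in $m'\leq m$.
\begin{itemize}
\item[(1)] For each of $\widetilde U$, $U$ and $D$, the versions with
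  superscripts $(m,Z)$ and $(m',Z')$ coincide from time $-n$ on.
\item[(2)] We have $\widetilde U_j^{m,Z}=0$ for some $j\in[-n,0]$.
\item[(3)] None of $\omega_{-n+1},\ldots,\omega_0$ is ambiguous.
\end{itemize}
Assume that they hold. By (1), (2) and Lemma~\ref{L_sand}, both
$X_j^{m,Z}$ and $X_j^{m',Z'}$ satisfy $M_+\geq b'>y$. So at time $j$
neither book has an ask in $(0,y]$. By (1), (3) and Lemma~\ref{L_sand},
each limit order among $\omega_{j+1},\ldots,\omega_0$ is either matched
in both books or posted in both.

This information determines how the multiset of asks in $(0,y]$ evolves.
A posted sell order of price at most $y$ is added to it. A matched buy
order or a market buy order removes its least element, if it has one. No
other letter changes it. Hence the two multisets agree at time $0$.
\end{proof}

We are now ready to prove the main result.

\begin{theorem}
\label{T_main}
Let $J=(a,b)$ be an equilibrium window. Then the restricted model on $J$
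has a unique invariant law $\pi$. For every initial book $X_0$ on $I$,
the chain of the original model has the following properties.
\begin{itemize}
\item[(i)] The laws of $M_\pm(X_k)$ converge weakly to $\nu_\pm$.
\item[(ii)] For each compact $K\subset J$, the law of $X_k|_K$ converges
  in total variation to the law of $X|_K$ under $\pi$.
\item[(iii)] Almost surely,
$$
\limsup_{k\to\infty}\lambda_-(M_-(X_k))=\lambda_-(a)\quad\mbox{and}\quad
\limsup_{k\to\infty}\lambda_+(M_+(X_k))=\lambda_+(b).
$$
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{L_sand}, Proposition~\ref{P_rec}(ii) and
Proposition~\ref{P_app}.

We construct $\pi$ next. By Proposition~\ref{P_forget}, a diagonal choice
and the Borel--Cantelli lemma, there is a sequence $m_i\to-\infty$ for
which the following holds almost surely. For $k\in\{-1,0\}$ and every
$y\in J$, the asks of $X_k^{m_i,0}$ in $(0,y]$ and its bids in $[y,1)$
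are the same for all large $i$. Let $\overline X_k$ consist of these
eventual asks and bids. It has finitely many asks below each $y\in J$ and
finitely many bids above it, and every bid lies below every ask. By (i),
it has no ask in $(0,y]$ with probability $f_+(y)$. Letting $y\to a$, we
see that almost surely it has no ask in $(0,a]$. Symmetrically, it has no
bid in $[b,1)$. Thus $\overline X_k$ is a book on $J$.

By Proposition~\ref{P_forget}, for every $Z$ and every compact
$K\subset J$ we have
$$
\PP\big(X_k^{m,Z}|_K\neq\overline X_k|_K\big)\to0
\quad\mbox{as $m\to-\infty$}.
$$
The law of $X_k^{m,Z}$ depends only on $Z$ and $k-m$. Hence
$\overline X_{-1}$ and $\overline X_0$ have a common law $\pi$, and (ii)
holds for it.

To prove invariance, assume by symmetry that $\omega_0=(u,-)$. Let
$p_i=M_+(X_{-1}^{m_i,0})$ and $p=M_+(\overline X_{-1})$, the latter
computed on $J$. If $p<b$, then $p_i=p$ for all large $i$. If $p=b$, then
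$\liminf p_i\geq b$. In both cases $\delta_{\min(u,p_i)}$ eventually
agrees with $\delta_{\min(u,p)}$ on each compact subset of $J$. Therefore
$$
\overline X_0=\overline X_{-1}-\delta_{\min(u,p)}\quad\mbox{on $J$}.
$$
This is the action of $\omega_0$ in the restricted model. Since
$\omega_0$ is independent of $\overline X_{-1}$, the law $\pi$ is
invariant.

For uniqueness, note that $J$ is also an equilibrium window of the
restricted model on $J$. Apply Proposition~\ref{P_forget} to that model
with $m'=m$, and average over $Z$ and $Z'$ drawn from two invariant laws.
The two laws then agree on every compact $K\subset J$, so they are equal.

It remains to prove (iii), and by symmetry we consider only $M_+$. A
positive recurrent bear chain is empty infinitely often, and at such
times $M_+(X_k)\geq b'$. Letting $b'\to b$ gives
$\limsup\lambda_+(M_+(X_k))\geq\lambda_+(b)$. For the converse, by the
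continuity of $\lambda_+$ it suffices to show that $M_+(X_k)\leq z$
eventually, for each $z\in(b,1)$ with $\lambda_+(z)>\lambda_+(b)$.

The sell orders with price in $(b,z]$ have some frequency $c>0$. While
$M_+\leq b$, such an order is posted, and no ask in $(b,z]$ is removed.
Hence the number of asks of $X_k$ in $(b,z]$ is at least
$$
ck-o(k)-|\{0\leq j<k\::\:M_+(X_j)>b\}|.
$$
Since $b<1$, we have $\nu_+([b,1])=0$. So Proposition~\ref{P_app}
provides a bull chain with $\pi_D(M_+\geq b)<c$. By Lemma~\ref{L_sand}
and Proposition~\ref{P_rec}(iv), the displayed quantity tends to
infinity.
\end{proof}

Applying Theorem~\ref{T_main} to the competitive window, we obtain the
convergence conjectured by Swart.

\begin{corollary}
Conjecture~\ref{C_S}(a) is true. The limit law does not depend on the
initial book, which need not be finite.
\end{corollary}

\begin{example}
For the {\em uniform model} $\lambda_-(x)=1-x$, $\lambda_+(x)=x$, the
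competitive window is $(1-b,b)$, where $b\approx0.782$ solves
$b\ln(b/(1-b))=1$, see~\cite[Lemma 7]{Swart}. For $x$ in this window,
(\ref{E_f}) gives
$$
\lim_{k\to\infty}\PP(M_-(X_k)\leq x)
=b\Big(1+(1-x)\ln\frac{x}{1-x}\Big).
$$
The right hand side is $0$ at $x=1-b$ and $1$ at $x=b$, as it should be.
\end{example}

\begin{corollary}
\label{C_b}
Let $V_W<V_{\max}$ and let $X_0$ be finite. Almost surely, the smaller of
the two numbers $\limsup_k\lambda_\pm(M_\pm(X_k))$ is $V_L$. Both are
equal to $V_L$ if $V_L<V_{\max}$, or if $\lambda_+(0)=\lambda_-(1)=0$.
\end{corollary}
\begin{proof}
For $V_L<V_{\max}$ this is Theorem~\ref{T_main}(iii), so let
$V_L=V_{\max}$. Take $V\in(V_W,V_L)$ and write $J(V)=(a',b)$. Then
$N(a',b)>0$, and Lemma~\ref{L_crit} applies to every $b'<b$ close to $b$.
Hence $M_+(X_k)\geq b'$ infinitely often. Letting $b'\to b$ and then
$V\to V_L$, and using symmetry, we see that both upper limits are at
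least $V_L$. The smaller one is at most $V_{\max}$ by definition.

Assume now that there are no market orders, and let $z\in I$ satisfy
$\lambda_+(z)>\lambda_-(0)$. Consider the number of asks in $(0,z]$ minus
the number of all bids. Each sell order of price at most $z$ raises it by
one, no other sell order lowers it, and a buy order lowers it by at most
one. Thus it tends to infinity, and eventually $M_+(X_k)\leq z$. This
proves $\limsup\lambda_+(M_+(X_k))\leq\min(\lambda_-(0),\lambda_+(1))$.
The mirror image finishes the proof.
\end{proof}

\begin{corollary}
\label{C_c}
A regular model has an invariant law if and only if $f_-$ and $f_+$ are
positive on the open interval $I$, and this law is then unique. In
particular, Conjecture~\ref{C_S}(c) holds whenever $\lambda_-$ is not
constant near $0$ and $\lambda_+$ is not constant near $1$.
\end{corollary}
\begin{proof}
If $f_\pm>0$ on $I$, then $I$ is an equilibrium window and
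Theorem~\ref{T_main} applies. Conversely, let $\pi$ be invariant and let
$x\in I$. For some $R$, a book with law $\pi$ has at most $R$ bids above
$x$ with positive probability, and $R$ market sell orders remove them.
Hence $f_-(x)=\pi(M_-\leq x)>0$, and symmetrically $f_+(x)>0$. The last
statement follows from (\ref{E_pos}) and its mirror image.
\end{proof}

\begin{remark}
Neither (b) nor (c) of Conjecture~\ref{C_S} holds without some
restriction. For (b), restrict the uniform model to
$(2/5,3/5+\varepsilon)$. This is positive recurrent for $\varepsilon=0$,
hence by continuity for small $\varepsilon>0$. Its book is empty
infinitely often, so
$\limsup\lambda_+(M_+(X_k))=3/5+\varepsilon>V_{\max}$.

For (c), let $(a,b)$ be the competitive window of the uniform model, and
take the demand $1-\max(x,a)$ and the supply $x$ on $(a/2,b)$. By
(\ref{E_N}) and (\ref{E_W}) we have $f_-(a/2)=f_+(b)=0$. However,
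$f_-(a)=0$ by (\ref{E_f}), so there is no invariant law.
\end{remark}

Theorem~\ref{T_main} also covers models that are outside the scope of
Conjecture~\ref{C_S}, such as those in which orders accumulate on one
side only.

\begin{proposition}
Every regular model has an equilibrium window.
\end{proposition}
\begin{proof}
Let $W_0=\min_x\max(\lambda_-(x),\lambda_+(x))$. For $W\geq W_0$ put
$\alpha=\max(W-\lambda_-(0),0)/\lambda_+(0)$ and
$$
\Theta(W)=\frac{\alpha-1}{\min(W,\lambda_-(0))}
+\int_{J(W)}\Big(\frac{W}{\lambda_+}-1\Big)\,d\Big(\frac1{\lambda_-}\Big).
$$
The integrand vanishes where $\lambda_+=W$, and the set where
$\lambda_-=W$ is null for $d(1/\lambda_-)$. Thus $\Theta$ is continuous.
It is negative at $W_0$, where $J(W_0)$ is empty and $\alpha<1$. It is
positive for large $W$. So it has a zero $W>W_0$.

Write $J(W)=(a,b)$, so that $\lambda_-(a)=\min(W,\lambda_-(0))$ and
$\lambda_+(b)=\min(W,\lambda_+(1))$. Define $f_-$ on $[a,b]$ by
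(\ref{E_f}), with $l=a$ and $f_-(a)=\alpha$, and put
$f_+=(W-\lambda_+f_-)/\lambda_-$. These functions satisfy the two
differential equations in (\ref{E_L}). The choice of $\alpha$ gives
$f_+(a)=1$, and $\Theta(W)=0$ gives $f_-(b)=1$. The nonnegative numbers
$f_-(a)=\alpha$ and $f_+(b)=(W-\lambda_+(b))/\lambda_-(b)$ vanish if
$a>0$ and if $b<1$, respectively. Since $\lambda_\pm<W$ on $(a,b)$, both
functions are positive there by (\ref{E_pos}) and its mirror image.
\end{proof}

\section{The canyon game}
\label{s_canyon}

The canyon model~\cite{Swart-canyon} starts from the empty subset of
$[0,1]$. In each step a uniform random point is added, and the least of
the old points is removed if it lies below the new one. For $0<q<1$, let
$\tau_q$ be the first positive time at which there is no point in
$[0,q]$. Swart showed that the critical value is $q=1-1/e$, and asked
whether the tail of $\tau_q$ decays there like $k^{-1/2}$.

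We use the alphabet $\{1,2,\ldots\}\cup\{\infty\}$. A word builds a {\em
pile} as follows. Each letter removes the least element of the pile if
that element is smaller than the letter. The letter is then added to the
pile, unless it is $\infty$.

\begin{definition}
The {\em canyon game} is induced by the set of nonempty words whose
nonempty initial segments all build a nonempty pile. A word has {\em
type $(i,j)$} if its finite letters are $1,\ldots,i$, each occurring
once, and it has $j$ letters $\infty$.
\end{definition}

Let $\kappa(i,j)$ be the number of elementary kernel positions of type
$(i,j)$, and put
$$
\Phi(x,y)=\sum_{i,j}\kappa(i,j)\frac{x^i}{i!}y^j.
$$
We call the elementary kernel position $\infty$ {\em trivial}. In any
other one, each $\infty$ is read while the pile is nonempty, and so
$j\leq i$. Replacing the points above $q$ by $\infty$ and the other
points by their relative ranks, we obtain
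\begin{equation}
\label{E_tau}
\phi(z):=\sum_{k\geq1}\PP(\tau_q=k)z^k=\Phi(qz,(1-q)z).
\end{equation}

\begin{lemma}
\label{L_pde}
We have $\Phi(0,y)=y$ and
$$
\frac{\partial\Phi}{\partial x}
=\frac{\partial\Phi}{\partial y}\cdot\frac{y}{1-(\Phi-y)}.
$$
\end{lemma}
\begin{proof}
Only the trivial position has no finite letter. Take any word of type
$(i,j)$ with $i\geq1$, and replace its letter $i$ by a marked $\infty$.
At each moment the new pile is the old pile without $i$. The old pile
contains $i$ from the marked letter until the first later $\infty$ that
is read while the new pile is empty. This $\infty$ is the first later
trivial factor of the new word.

Hence the old word is an elementary kernel position if and only if the
new word is a kernel position with factorization
$\underline{w}_0\underline{w}_1\cdots\underline{w}_n\infty$, where
$n\geq0$, the mark is in $\underline{w}_0$, and
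$\underline{w}_1,\ldots,\underline{w}_n$ are nontrivial. This
factorization is unique by Theorem~\ref{T_H}. Only the relative order of
the letters within each factor matters, so the product rule for
exponential generating functions applies. The factor $\underline{w}_0$
contributes $\partial\Phi/\partial y$, the nontrivial factors contribute
$1/(1-(\Phi-y))$, and the last letter contributes $y$.
\end{proof}

\begin{example}
Lemma~\ref{L_pde} gives $\Phi=y+xy+(y+y^2)x^2/2+\cdots$. These terms
count the words $\infty$, $1\infty$, $12\infty$ and $21\infty\infty$.
\end{example}

\begin{theorem}
\label{T_canyon}
For $0<z<1$, the generating function (\ref{E_tau}) satisfies
$$
z=\phi(z)+(1-\phi(z))\ln\frac{\phi(z)}{(1-q)z}.
$$
\end{theorem}
\begin{proof}
The equation $x=\Psi-y(\Psi e^\Psi-e^\Psi+1)$ has a unique formal
solution $\Psi=x+O(x^2)$, whose coefficients are polynomials in $y$. Put
$F=ye^\Psi$. Implicit differentiation gives
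$$
\frac{\partial F}{\partial x}=\frac{F}{1-F\Psi}\quad\mbox{and}\quad
y\frac{\partial F}{\partial y}=\frac{F(1-F+y)}{1-F\Psi}.
$$
So $F$ satisfies both conditions of Lemma~\ref{L_pde}. These determine
the coefficients of the powers of $x$ recursively, whence $F=\Phi$. The
equation for $\Psi$ now reads $x+y=\Phi+(1-\Phi)\ln(\Phi/y)$. By
(\ref{E_tau}) this is the stated identity for small $z$. It extends to
$(0,1)$, since $\phi(z)/z$ is analytic and positive there.
\end{proof}

\begin{corollary}
For $q=1-1/e$ we have $\PP(\tau_q>k)\sim1/\sqrt{\pi k}$ as $k\to\infty$.
\end{corollary}
\begin{proof}
Theorem~\ref{T_canyon} becomes $1-z=(1-\phi)\ln(z/\phi)$. Letting $z$
increase to $1$ shows first that $\phi\to1$, and then that
$1-z=o(1-\phi)$. Hence $\ln(z/\phi)\sim1-\phi$ and $(1-\phi)^2\sim1-z$.
We obtain
$$
\sum_{k\geq0}\PP(\tau_q>k)z^k=\frac{1-\phi(z)}{1-z}\sim(1-z)^{-1/2}.
$$
The coefficients are nonincreasing. By the Tauberian theorem for power
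series~\cite[Vol.~II, \S XIII.5]{Feller}, they are asymptotic to
$k^{-1/2}/\Gamma(1/2)$.
\end{proof}

\section{Concluding remarks}

Our proof of Theorem~\ref{T_main} gives no rate of convergence. A rate
would require estimates on the lengths of the elementary kernel factors
of the bear games, as their parameters approach the window. We also do
not prove convergence for all models that have $V_L=V_{\max}$ and are not
regular. Conjecture~\ref{C_S}(a) makes no claim about these.

It would be interesting to find an analogue of Lemma~\ref{L_pde} for the
Luckock game. In the canyon game, replacing the largest letter by
$\infty$ has no effect on the smaller ones. In the Luckock game, a posted
buy order near the top of the window may absorb a later sell order of any
lower price, so changing that one letter may alter the subsequent
factors. The tail of the critical return time of the two-sided model
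therefore remains to be found.

\end{document}
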